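\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\ra}{\mathfrak{r}}
\newcommand{\bo}{\mathfrak{b}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\lv}{\mathfrak{l}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\aut}{\mathfrak{aut}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ad}{\mathrm{ad}}

\begin{document}
\title[Singular varieties with nonzero prolongation]
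{Singular projective varieties\\ with nonzero prolongation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Prolongations of linear Lie algebras, cubic hypersurfaces,
Severi varieties, Clifford modules}
\subjclass[2020]{14N05, 14J70, 17B70, 15A66}

\begin{abstract}
Let $W$ be a complex vector space and $X\subset\PP W$ an irreducible
nondegenerate variety. The prolongation of $X$ is the space of symmetric
bilinear maps $A\colon W\times W\to W$ such that every $A(w,\cdot)$ is an
infinitesimal automorphism of the cone over $X$. Fu and Hwang classified the
nonsingular varieties with nonzero prolongation. We show that, with no
assumption on the singularities, the varieties with nonzero prolongation are
exactly those given by two explicit constructions. For hypersurfaces with
nonzero Hessian this yields a normal form in every degree. For cubics it gives
a sharp answer to Hwang's problem of characterizing the secant varieties of
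Severi varieties: an irreducible cubic with nonzero Hessian is one of them if
and only if its prolongation has dimension greater than $(\dim W+1)/3$.
Exactly four cubics have a prolongation of dimension $(\dim W+1)/3$.
\end{abstract}
\maketitle

\section{Introduction}
Let $W$ be a finite dimensional complex vector space and $\g_0\subset\gl(W)$ a
Lie subalgebra. The {\it prolongation} of $\g_0$ is the space
\[
\g_1=\{A\in\Sym^2W^*\otimes W\mid A(w,\cdot)\in\g_0\ \ \forall w\in W\}.
\]
If $X\subset\PP W$ is a projective variety and $\g_0=\aut(\widehat X)$ is the
Lie algebra of linear automorphisms of its affine cone, $\g_1$ is also called
the prolongation of $X$.

The irreducible linear Lie algebras with $\g_1\neq0$ have been known since the
work of Cartan and of Kobayashi and Nagano (see \cite{KN,GQS}). The algebras
$\aut(\widehat X)$ are usually reducible. In \cite{HM} their prolongations were
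studied for nonsingular $X$ and applied to the deformation rigidity of rational
homogeneous spaces. The nonsingular nondegenerate varieties with $\g_1\neq0$
were then classified in \cite{FH1,FH2}. They are the varieties of minimal
rational tangents of irreducible Hermitian symmetric spaces and of symplectic
Grassmannians, certain projections of these, and some linear sections of
$\mathrm{Gr}(2,5)$ and of the spinor tenfold. Smoothness is essential in the
proofs.

The singular case was taken up in \cite{H}, for irreducible cubic hypersurfaces
with nonzero Hessian. The basic examples are the secant varieties of the four
Severi varieties \cite{Z}, which have $\dim\g_1=\dim W=6,9,15,27$. Hwang asked
whether they can be characterized by an unusually large algebra of
automorphisms \cite[Question 1.1]{H}, and proposed $\g_1\neq0$ as a precise
condition \cite[Question 1.3]{H}. Improving on \cite{H}, Fu, Jeong and Zak
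\cite{FJZ} proved that this condition suffices when the reduced singular locus
is nonsingular, and showed by an example that it does not suffice in general.
This left open which cubics have $\g_1\neq0$, and how large $\g_1$ must be to
single out the four secant varieties.

\smallskip

We treat arbitrary varieties by means of the following notion. A quadratic map
and its polarization are denoted by the same letter, so that $Q(s)=Q(s,s)$.

\begin{definition}\label{def:elem}
A nonzero $A\in\Sym^2W^*\otimes W$ is {\it elementary} if it has one of the
following forms, for some quadratic map $Q\colon S\to U$:
\begin{itemize}
\item[(I)] $W=\C e\oplus S\oplus U$ and $A(x,x)=t^2e+ts+Q(s)$ for $x=te+s+u$;
\item[(II)] $W=S\oplus U$ and $A(x,x)=Q(s)$ for $x=s+u$.
\end{itemize}
\end{definition}

We prove that the prolongation of {\it any} complex linear Lie algebra is either
zero or contains an elementary tensor (Theorem \ref{criterion}). It follows that
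an irreducible nondegenerate variety has nonzero prolongation exactly in two
situations (Theorem \ref{varieties}). In the first it is the join of
\begin{equation}\label{XQ}
X_Q=\overline{\{[e+s+Q(s)]\mid s\in S\}}
\end{equation}
with an arbitrary subvariety of $\PP U$. In the second its cone is a union of
affine spaces $s+u+Q(s,S)$. The varieties \eqref{XQ} themselves already appear
in the nonsingular theory \cite[Section 7]{FH2}.

For hypersurfaces with nonzero Hessian only type (I) occurs. We obtain their
equations (Theorem \ref{normal}) and extend the theorem of \cite{FJZ} from
cubics to all degrees $d\geq3$ (Theorem \ref{smooth}).

For cubics we identify $\g_1$ with the space of quadrics containing the dual
variety (Theorem \ref{cubic}). We then show that, if nonzero, $\g_1$ is the
degree one part of a semisimple Lie algebra of one of three kinds, the second of
which is governed by Clifford modules (Theorem \ref{three}). The answer to
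Hwang's problem follows (Theorem \ref{sharp}): with no hypothesis on the
singular locus, the secant varieties of Severi varieties are characterized by
\[
3\dim\g_1>\dim W+1,
\]
and equality holds for exactly four cubics.

\smallskip

Section \ref{sec:elem} deals with general linear Lie algebras and general
varieties, and Section \ref{sec:hyp} with hypersurfaces of nonzero Hessian. In
Section \ref{sec:cub} we specialize to cubics and compute the prolongation of
those built from Clifford modules. Section \ref{sec:class} completes their
classification.

\section{Elementary prolongations.}\label{sec:elem}
Let $\g_0\subset\gl(W)$ be a Lie subalgebra. Set $\g_{-1}=W$ and, for $j\geq1$,
let $\g_j$ be the space of symmetric $(j+1)$-linear maps $A\colon W^{j+1}\to W$
with $A(w_1,\dots,w_j,\cdot)\in\g_0$ for all $w_i\in W$. We identify $A$ with
the vector field $x\mapsto A(x,\dots,x)$. Then $\g=\sum_{j\geq-1}\g_j$ is a
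graded Lie algebra for the bracket $[F,G](x)=dF_x(G(x))-dG_x(F(x))$. Writing
$A_w=A(w,\cdot)$, we have, for $w\in W$, $D\in\g_0$ and $A\in\g_1$,
\[
[D,w]=Dw,\qquad [A,w]=2A_w,\qquad [D,A](x)=DA(x,x)-2A(x,Dx).
\]
The algebra $\g$ is {\it transitive}: no nonzero element of nonnegative degree
commutes with $W$. We use the classical theorem that $\g$ is infinite
dimensional if and only if $\g_0$ contains an endomorphism of rank one
\cite{GQS}.

\subsection{Linear Lie algebras}
The hypothesis of the first lemma is a form of the condition that defines
extremal elements of Lie algebras \cite{CSUW}. The relation \eqref{bernstein}
to which it leads is known in the theory of Bernstein algebras \cite{L}.

\begin{lemma}\label{extremal}
Let $0\neq A\in\Sym^2W^*\otimes W$ and $\mu\in W^*$ satisfy
$[A_w,A]=-\mu(w)A$ for all $w\in W$. If $\mu=0$, then $A$ is elementary of type
{\rm(II)}. If $\mu\neq0$, then $A$ is elementary of type {\rm(I)}, and one can
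take for $e$ any nonzero vector with $A(e,e)=e$.
\end{lemma}
\begin{proof}
Write $xy=A(x,y)$ and $U=\{u\in W\mid uW=0\}$. The hypothesis reads
\begin{equation}\label{ext}
2x(xw)-wx^2=\mu(w)x^2 .
\end{equation}
In particular $\mu(U)=0$, and $xx^2=\mu(x)x^2$. Differentiating the latter
identity in the direction $w$ gives
\[
wx^2+2x(xw)=\mu(w)x^2+2\mu(x)xw .
\]
Subtracting \eqref{ext} we get $wx^2=\mu(x)xw$, that is,
\begin{equation}\label{bernstein}
x^2-\mu(x)x\in U\qquad\forall x\in W.
\end{equation}
If $\mu=0$, then $A$ is of type (II), with $S$ any complement of $U$.

Let $\mu\neq0$. If $\mu(x)=1$, then $x^2\in x+U$, so $x^2$ is a nonzero
idempotent. Let $e$ be any nonzero idempotent. Since $e\notin U$, relation
\eqref{bernstein} gives $\mu(e)=1$. Polarizing \eqref{bernstein}, we find
$yy'\in U$ and $2ey-y\in U$ for $y,y'\in\ker\mu$. Hence $2A_e$ restricts to a
projection of $\ker\mu$ with kernel $U$. If $S$ is its image, then
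$(te+s+u)^2=t^2e+ts+s^2$, with $s^2\in U$.
\end{proof}

\begin{lemma}\label{borel}
Suppose that $\dim\g<\infty$, and let $\bo$ be a Borel subalgebra of $\g_0$.
Then every $\bo$-eigenvector $A\in\g_1$ satisfies the hypothesis of Lemma
\ref{extremal}.
\end{lemma}
\begin{proof}
Let $\lv$ be a Levi subalgebra of $\g_0$. Then $\bo$ is the sum of the radical
of $\g_0$ and a Borel subalgebra of $\lv$, whose nilradical we call $\n$. Thus
$\n\subset[\bo,\bo]$, and $\bo$ has codimension $\dim\n$ in $\g_0$.

The Killing form $\kappa$ of $\g$ restricts on $\g_0$ to the trace form of a
faithful representation. It is therefore nondegenerate on $\lv$, and
\[
\n^\perp=\{D\in\g_0\mid\kappa(\n,D)=0\}
\]
has codimension $\dim\n$. By Lie's theorem $\bo\subset\n^\perp$, so
$\bo=\n^\perp$. Now $[\n,A]=0$, whence
\[
\kappa(N,[A,w])=\kappa([N,A],w)=0\qquad\forall N\in\n,\ w\in W .
\]
It follows that $A_w\in\bo$, and so $[A_w,A]\in\C A$.
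\end{proof}

\begin{theorem}\label{criterion}
Let $\g_0\subset\gl(W)$ be any complex linear Lie algebra. If $\g_1\neq0$, then
$\g_1$ contains an elementary tensor.
\end{theorem}
\begin{proof}
If $\dim\g<\infty$, apply Lie's theorem and the two lemmas. Otherwise $\g_0$
contains a rank one map $x\mapsto\xi(x)w$, and $A(x,x)=\xi(x)^2w$ belongs to
$\g_1$. It is of type (II) if $\xi(w)=0$, and of type (I) with $S=0$ if
$\xi(w)\neq0$.
\end{proof}

\subsection{Projective varieties}
We agree that the cone over the empty variety is $\{0\}$.

\begin{theorem}\label{varieties}
An irreducible nondegenerate variety $X\subset\PP W$ has nonzero prolongation
if and only if at least one of the following holds.
\begin{itemize}
\item[(I)] There are a decomposition $W=\C e\oplus S\oplus U$, a quadratic map
$Q\colon S\to U$ and an irreducible or empty variety $Z\subset\PP U$ such that
$X$ is the join of $X_Q$ and $Z$:
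\[
\widehat X=\overline{\{te+s+Q(s)/t+z\mid t\neq0,\ s\in S,\ z\in\widehat Z\}}.
\]
\item[(II)] There are a decomposition $W=S\oplus U$, a nonzero quadratic map
$Q\colon S\to U$ and an irreducible variety $Z\subset\PP W$ such that
\[
\widehat X=\overline{\{s+u+Q(s,\sigma)\mid s+u\in\widehat Z,\ \sigma\in S\}}.
\]
\end{itemize}
More precisely, an elementary tensor lies in the prolongation of $X$ if and only
if $X$ has the form of the same name, with the same decomposition and the
same $Q$.
\end{theorem}
\begin{proof}
By Theorem \ref{criterion} it is enough to prove the last sentence. A tensor $A$
lies in the prolongation exactly when $\widehat X$ is stable under the group $G$
generated by the maps $\exp A_w$, $w\in W$.

For type (I), $A_u=0$ for $u\in U$, and $G$ is generated by
\begin{equation}\label{group}
\begin{aligned}
(t,s,u)&\mapsto(a^2t,\,as,\,u), && a\in\C^*,\\
(t,s,u)&\mapsto\big(t,\,s+t\sigma,\,u+2Q(\sigma,s)+tQ(\sigma)\big), &&\sigma\in S.
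\end{aligned}
\end{equation}
These are the exponentials of the multiples of $A_e$ and of $2A_\sigma$. On
$\{t\neq0\}$ the functions $t$, $s$ and $z=u-Q(s)/t$ are coordinates, and the
$G$-orbits are the fibres of $z$. Since $X$ is irreducible and nondegenerate,
$\widehat X\cap\{t\neq0\}$ is dense in $\widehat X$. Thus $\widehat X$ is
$G$-stable if and only if this set is $z^{-1}(\widehat Z)$ for a closed cone
$\widehat Z\subset U$, necessarily irreducible.

For type (II), $G$ consists of the maps $s+u\mapsto s+u+Q(s,\sigma)$, with
$\sigma\in S$. The displayed set is the closure of $G\cdot\widehat Z$, hence is
$G$-stable. Conversely, if $\widehat X$ is $G$-stable, one can take $Z=X$.
\end{proof}

Both constructions accept arbitrary $Q$ and $Z$, so there is no discrete list as
in the nonsingular case.

\section{Hypersurfaces with nonzero Hessian.}\label{sec:hyp}
{\it In the rest of the paper $Y\subset\PP W$ is the hypersurface defined by an
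irreducible form $f$ of degree $d\geq3$, and $\g_0=\aut(\widehat Y)$.}

One says that $f$ has {\it nonzero Hessian} if $d^2f_x$ is nondegenerate for
general $x$, or equivalently if $x\mapsto df_x$ is dominant. In this case $Y$ is
not a cone, i.e.\ $\partial_wf\neq0$ for all $w\neq0$.

An endomorphism $D$ is in $\g_0$ if and only if $df_x(Dx)=\chi(D)f(x)$ for some
scalar $\chi(D)$. The character $\chi$ vanishes on nilpotent endomorphisms. For
$A\in\g_1$ define $\chi_A\in W^*$ by $\chi_A(w)=\chi(A_w)$. The map
$A\mapsto\chi_A$ is $\g_0$-equivariant. We set
\[
K=\{\chi_A\mid A\in\g_1\}\subset W^*,\qquad p=\dim\g_1 .
\]

\subsection{The semisimple part of $\g$}
In this subsection $f$ has nonzero Hessian. The next lemma is
\cite[Proposition 3.7]{H} for $d=3$, and the proof is the same.

\begin{lemma}\label{inj}
The map $A\mapsto\chi_A$ is injective. In particular $\g_1$ contains no
elementary tensor of type {\rm(II)}.
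\end{lemma}
\begin{proof}
If $\chi_A=0$, then $df_x(A(w,x))=0$ for all $w,x$. Differentiating with respect
to $x$ in the direction $y$, and then setting $w=x$, we get
\[
d^2f_x(y,A(x,x))=-df_x(A(x,y))=0 .
\]
Hence $A=0$. For type (II) all the $A_w$ are nilpotent, so $\chi_A$ would
vanish.
\end{proof}

We now examine the radical of $\g$. A similar analysis is made for Siegel
domains in \cite{KMO} and, after an embedding of $\g_1$, for Tanaka
prolongations in \cite{AS}. A root of a semisimple algebra is called long if it
has maximal length within its simple ideal.

\begin{proposition}\label{levi}
We have $\g=\g_{-1}+\g_0+\g_1$, and there is a graded semisimple subalgebra
$\s=\s_{-1}+\s_0+\s_1$, generated by $\s_{-1}+\s_1$, such that:
\begin{enumerate}
\item $\s_1=\g_1$ and $W=\s_{-1}\oplus R$, where $R$ is the annihilator of $K$;
\item the elements of $\s$ project to vector fields on $W/R$, and the resulting
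representation of $\s$ is faithful;
\item for a Cartan subalgebra of $\s$ contained in $\s_0$, every root vector of
a long root of degree $1$ satisfies the hypothesis of Lemma \ref{extremal}, with
$\mu\neq0$;
\item $\g_1$ is spanned by elementary tensors of type {\rm(I)}.
\end{enumerate}
\end{proposition}
\begin{proof}
If $\g_0$ contained a rank one map $x\mapsto\xi(x)w$, then $\xi\,\partial_wf$
would be a nonzero multiple of $f$, against irreducibility. Hence
$\dim\g<\infty$. The element $E=-\Id\in\g_0$ acts on $\g_j$ by $j$, so the
radical $\ra$ of $\g$ is graded. The elements of $[\g,\ra]$ are $\ad$-nilpotent,
and therefore
\begin{equation}\label{rad}
\chi_A(w)=0\qquad\text{if } A\in\ra_1 \text{ or } w\in\ra_{-1}.
\end{equation}
By Lemma \ref{inj} we have $\ra_1=0$, and by transitivity $\ra_j=0$ for all
$j\geq1$. The Killing form of $\g/\ra$ pairs opposite degrees, so $\g_j=0$ for
$j\geq2$.

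As $\ad E$ is semisimple, it preserves some Levi subalgebra \cite{M}. Write the
latter as $\s\oplus\s'$, where $\s'$ is the sum of the simple ideals contained
in $\g_0$. Then $\s$ is generated by $\s_{-1}+\s_1$, and we have $\s_1=\g_1$,
$W=\s_{-1}\oplus\ra_{-1}$ and $\dim\s_{-1}=p=\dim K$. With \eqref{rad} this
gives $\ra_{-1}=R$, proving (1). The inclusions $\g_0R\subset R$ and
$A(R,W)\subset[\ra_0,W]\subset R$, for $A\in\g_1$, show that all elements of
$\g$ project to $W/R$. Every simple ideal of $\s$ has a nonzero component of
degree $-1$, so (2) follows.

The ideal $\s'+\ra_0$ of $\g_0$ annihilates $\g_1$, so $\g_0$ acts on $\g_1$
through its quotient $\s_0$. A long root is the highest root of its simple ideal
for some positive system. Its root vector is thus an eigenvector for a Borel
subalgebra of $\s_0$ and, if it has degree $1$, for one of $\g_0$. Lemmas
\ref{borel} and \ref{inj} give (3). Finally, the degree $1$ part of each simple
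ideal is $\s_0$-irreducible, so it is spanned by the conjugates of a long root
vector. This proves (4).
\end{proof}

We need two standard facts on gradations $\s_{-1}+\s_0+\s_1$ of semisimple Lie
algebras (see \cite{KN,RRS}).
\begin{itemize}
\item[(F1)] The connected group with Lie algebra $\s_0$ has finitely many orbits
on $\s_{-1}$. For simple $\s$, there is an orbit of codimension one only if
$\s_{-1}$ is a simple Jordan algebra with structure algebra $\s_0$, and its
closure is then the zero set of the determinant. Every simple Jordan algebra
arises in this way.
\item[(F2)] If $\s\neq0$ is generated by $\s_{-1}+\s_1$, there are two
orthogonal long roots of degree $1$, unless $\s=\sll(p+1)$ is graded by an end
node of its Dynkin diagram.
\end{itemize}

\begin{proposition}\label{jordan}
We have $p\leq\dim W$, with equality if and only if $Y$ is defined by the
determinant of a simple Jordan algebra. For $d=3$ this means that $Y$ is the
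secant variety of a Severi variety.
\end{proposition}
\begin{proof}
The inequality is Lemma \ref{inj}. If equality holds, then $W=\s_{-1}$ and
$\widehat Y$ is the closure of an orbit. If $\s$ were not simple, the orbits
would be products and $Y$ would be a cone. So (F1) applies. Conversely, the
prolongation of a determinant contains the degree $1$ part of the corresponding
simple Lie algebra, which has dimension $\dim W$. The last assertion is
classical \cite[Chapter IV]{Z}.
\end{proof}

\subsection{The normal form}
Call a quadratic map $Q\colon S\to U$ {\it regular} if $S\neq0$ and
$\xi\circ Q$ is nondegenerate for some, hence for general, $\xi\in U^*$.

\begin{theorem}\label{normal}
The irreducible forms of degree at least $3$ with nonzero Hessian and nonzero
prolongation are exactly the forms
\begin{equation}\label{nf}
f=t^{-\nu}\,\varphi\big(tu-Q(s)\big)\qquad\text{on } W=\C e\oplus S\oplus U,
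\end{equation}
where $\varphi$ is an irreducible form on $U$ of degree $m\geq2$ with nonzero
Hessian, $Q\colon S\to U$ is regular, and $\nu$ is the order of vanishing of
$\varphi$ at $Q(s)$ for general $s$. One has $\nu<m$ and $d=2m-\nu$. The
decomposition and the map $Q$ can be taken from any elementary tensor in $\g_1$.
\end{theorem}
\begin{proof}
Let first $\varphi$ be any irreducible form of degree $m\geq1$ and $Q$ any
quadratic map. By Taylor's formula, $t^\nu$ is the highest power of $t$ dividing
$\varphi(tu-Q(s))$. Thus \eqref{nf} is a form of degree $2m-\nu$ which is not
divisible by $t$. On $\{t\neq0\}$ it equals
\begin{equation}\label{nf2}
f=t^k\varphi(z),\qquad z=u-Q(s)/t,\qquad k=m-\nu\geq0 .
\end{equation}
It is therefore irreducible, and it defines the join of $X_Q$ and
$\{\varphi=0\}\subset\PP U$. By Theorems \ref{criterion} and \ref{varieties} and
Lemma \ref{inj}, it remains to decide when \eqref{nf} has degree at least $3$ and
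nonzero Hessian. The condition on the degree requires $m\geq2$.

For a form $F$ of degree $\delta\geq2$ in $n$ variables, Euler's identity gives
\[
\det d^2\log F=-\frac{\det d^2F}{(\delta-1)F^{n}},
\]
so we may work with logarithms. The unipotent maps in \eqref{group} preserve $f$
and move every point with $t\neq0$ to one with $s=0$. At such a point, by
\eqref{nf2}, the form $d^2\log f$ is block diagonal with blocks
\[
-\frac{k}{t^2},\qquad -\frac2t\,(d\log\varphi)_u\circ Q,\qquad
(d^2\log\varphi)_u .
\]
The third block is generically nondegenerate exactly when $\varphi$ has nonzero
Hessian, and then $u\mapsto(d\log\varphi)_u$ is dominant. In that case
$\{\varphi=0\}$ is not a cone, so $k\neq0$ if and only if $Q\neq0$. Hence $f$
has nonzero Hessian if and only if $\varphi$ has nonzero Hessian and $Q$ is
regular. When this holds, $\nu<m$ and $2m-\nu\geq3$.
\end{proof}

The Main Theorem of \cite{FJZ} is the case $d=3$ of the next statement. We
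reduce the general case to it.

\begin{theorem}\label{smooth}
Let $Y$ be an irreducible hypersurface of degree $d\geq3$ with nonzero Hessian
and nonzero prolongation. If its reduced singular locus $Y'$ is nonsingular,
then $Y$ is the secant variety of a Severi variety.
\end{theorem}
\begin{proof}
We must show that $d=3$. Write $f$ as in \eqref{nf} and put
$Z=\{\varphi=0\}\subset\PP U$. Note that $\dim U\geq3$, as $\varphi$ is
irreducible. The difference $f-t^k\varphi(u)$ vanishes to second order on
$\{s=0\}$. Hence $Z\subset Y'$, and $\PP U\subset Y'$ if $k\geq2$.

In the chart $t=1$, with coordinates $(s,z)$, we have $Y'=S\times U_0$, where
$U_0=\{d\varphi=0\}$. The cone $U_0$ is nonsingular, so it is a linear subspace.
Let $X_0$ be the closure of this part of $Y'$. It is a component of the
nonsingular variety $Y'$, so it contains every connected subset of $Y'$ that
meets it.

If $U_0\neq0$, then $X_0$ is a nonsingular cone whose vertex contains $\PP U_0$,
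hence a linear space. As it contains $[e]$, we have $X_0\cap\PP U=\PP U_0$. But
$Z$ is irreducible and contains $\PP U_0$, so $Z\subset X_0$. Then $Z$ coincides
with its singular locus, which is absurd. Thus $U_0=0$, $X_0=X_Q$ and
$\nu\leq1$. Observe that $X_Q$ meets $\PP U$, since it contains the points
$[Q(s)]$.

Suppose $\nu=0$. The scheme $T=\{tu=Q(s)\}$ is supported in $Y'$. Its support is
the union of $X_Q$ and the cone $\{t=0,\ Q(s)=0\}$ with vertex $\PP U$. It is
connected, and so equal to $X_Q$. Then $T$ is a complete intersection of
$\dim U$ quadrics, generically reduced and therefore reduced. Along $\PP U$ the
Jacobian matrix of its equations has rank one. So $X_Q$ is singular, a
contradiction.

Hence $\nu=1$, and $\varphi(u)$ vanishes on $X_Q$. It follows that $\PP U$ is
not contained in $X_Q$, nor therefore in $Y'$. Thus $k=1$, $m=2$ and $d=3$.
\end{proof}

\section{Cubic hypersurfaces.}\label{sec:cub}
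\subsection{Quadrics through the dual variety}
Regard $h\in\Sym^2W$ as a quadratic form on $W^*$, and let
$h^\sharp\colon W^*\to W$ be the associated symmetric map. If $f$ is a cubic,
$h$ vanishes on the dual variety $Y^*\subset\PP W^*$ if and only if
\begin{equation}\label{quadric}
h(df_x)=4\lambda(x)f(x)
\end{equation}
for some $\lambda\in W^*$. Denote by $I_2(Y^*)$ the space of these quadrics.

\begin{theorem}\label{cubic}\hfill
\begin{enumerate}
\item The irreducible cubic forms with nonzero Hessian and nonzero prolongation
are exactly the forms
\begin{equation}\label{cnf}
f=t\,q(u)-2q(u,Q(s)),
\end{equation}
where $q$ is a nondegenerate quadratic form on $U$, $\dim U\geq3$, and
$Q\colon S\to U$ is a regular quadratic map with $q\circ Q=0$. The decomposition
and $Q$ can be taken from any elementary tensor in $\g_1$.
\item For every irreducible cubic with nonzero Hessian, the formula
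\begin{equation}\label{Ah}
A^h(x,x)=\lambda(x)x-\tfrac12h^\sharp(df_x)
\end{equation}
defines an isomorphism $I_2(Y^*)\to\g_1$, and $\chi_{A^h}=\lambda$.
\end{enumerate}
\end{theorem}
\begin{proof}
In Theorem \ref{normal}, the conditions $2m-\nu=3$ and $\nu<m$ force $m=2$ and
$\nu=1$. This is (1).

Differentiating \eqref{quadric} and polarizing \eqref{Ah}, we obtain
\begin{align*}
h\big(df_x,d^2f_x(w,\cdot)\big)&=2\lambda(w)f(x)+2\lambda(x)df_x(w),\\
A^h(w,x)&=\tfrac12\lambda(w)x+\tfrac12\lambda(x)w
-\tfrac14h^\sharp\big(d^2f_x(w,\cdot)\big).
\end{align*}
Since $df_x(x)=3f(x)$, these give $df_x(A^h(w,x))=\lambda(w)f(x)$. So
$A^h\in\g_1$ and $\chi_{A^h}=\lambda$. If $A^h=0$, then $\lambda=0$, and $h=0$
because $x\mapsto df_x$ is dominant.

Let now $A\in\g_1$ be elementary. Write $f$ as in \eqref{cnf} and let
$h\in\Sym^2U$ be the form dual to $q$. Then $h^\sharp(df_x)=2(tu-Q(s))$ and
$h(df_x)=4tf(x)$, so that $A^h=A$. Surjectivity follows from Proposition
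\ref{levi}(4).
\end{proof}

\begin{remark}
In the notation of \cite[Definition 1.4]{H}, formula \eqref{Ah} says that
$\g_1=\Xi^{1/2}_Y$ for every such cubic. Thus Question 1.5 of \cite{H}, posed as
a weaker form of Question 1.3, is equivalent to it.
\end{remark}

\subsection{Clifford cubics}
Let $W=V\oplus\Sigma\oplus\C$, with coordinates $(v,s,z)$, and consider a cubic
\begin{equation}\label{cliff}
f=z\,(v,v)-\langle b_vs,s\rangle .
\end{equation}
Here $(\cdot,\cdot)$ is a symmetric bilinear form on $V$, and
$b_v\colon\Sigma\to\Sigma^*$ is a symmetric map depending linearly on $v$.

\begin{definition}
We call \eqref{cliff} a {\it Clifford cubic} if $\dim V\geq2$, $\Sigma\neq0$,
the form $(\cdot,\cdot)$ is nondegenerate, and there are symmetric maps
$c_v\colon\Sigma^*\to\Sigma$, linear in $v$, with $c_vb_v=(v,v)\Id$. In this
case we define $B\colon\Sigma\to V$ and a quartic form $P$ on $\Sigma$ by
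\[
(B(s),v)=\langle b_vs,s\rangle,\qquad P(s)=(B(s),B(s)).
\]
\end{definition}

Thus $\Sigma\oplus\Sigma^*$ is a graded module over the Clifford algebra of $V$.
Real forms of these cubics appear in the classification of homogeneous special
geometries \cite{dWVP}, and $P$ is the Clifford quartic form of \cite{KS}.

Give $v,s,z$ the weights $2,1,0$. Any cubic \eqref{cliff} has weight $4$, and
its derivatives with respect to $z$, $s$, $v$ have weights $4,3,2$. Suppose that
it is irreducible with nonzero Hessian. The weight operator lies in $\g_0$, so
$K$ is the sum of its intersections with $V^*$, $\Sigma^*$ and $\C z$. By
Theorem \ref{cubic}, a linear form $\lambda$ of weight $j$ is in $K$ if and only
if $4\lambda f$ is a linear combination of products of two derivatives of $f$,
of total weight $j+4$.

\begin{lemma}\label{recognize}
An irreducible cubic \eqref{cliff} with nonzero Hessian is a Clifford cubic if
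and only if $V^*\subset K$.
\end{lemma}
\begin{proof}
A form $\lambda\in V^*$ is in $K$ if and only if
\begin{equation}\label{w6}
4\lambda(v)f=\partial_zf\,\partial_wf-\langle b_vs,c\,b_vs\rangle
\end{equation}
for some $w\in V$ and some symmetric $c\colon\Sigma^*\to\Sigma$. The form
$(\cdot,\cdot)$ is nonzero, since $Y$ is not a cone. Comparing the terms with
and without $z$, we see that \eqref{w6} is equivalent to
\begin{equation}\label{sandwich}
2\lambda(v)=(v,w),\qquad b_v\,c\,b_v=2(v,w)b_v-(v,v)b_w\qquad\forall v\in V .
\end{equation}
For a Clifford cubic, the second identity holds with $c=c_w$, because
$c_vb_w+c_wb_v=2(v,w)\Id$. Hence $V^*\subset K$.

Conversely, assume $V^*\subset K$. Then $(\cdot,\cdot)$ is nondegenerate, and
for each $w$ the second identity has a solution $c=c_w$. Let $(v,v)\neq0$. If
$b_vs=0$, then $b_ws=0$ for all $w$, and $s=0$ since $Y$ is not a cone. So $b_v$
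is invertible. It follows that $c_w$ is linear in $w$, and taking $w=v$ gives
$c_vb_v=(v,v)\Id$. This extends to all $v$ by continuity. Irreducibility forces
$\dim V\geq2$ and $\Sigma\neq0$.
\end{proof}

\begin{proposition}\label{cliffprol}
A Clifford cubic $f$ has nonzero Hessian. Moreover:
\begin{enumerate}
\item if $P\neq0$, then $f$ is irreducible, $K=V^*$ and $\s\simeq\so(\dim V+2)$;
\item if $P=0$ and $f$ is irreducible, then $K=W^*$.
\end{enumerate}
\end{proposition}
\begin{proof}
At $s=0$ the Hessian is the direct sum of $-2b_v$ and the Hessian of $z(v,v)$.
Both are nondegenerate if $z(v,v)\neq0$. If $f$ is reducible, then $(v,v)$ and
$(v,B(s))$ have a common factor, necessarily a linear form $(v_0,v)$. Then $v_0$
is isotropic and $B(s)\in\C v_0$, so $P=0$.

Assume from now on that $f$ is irreducible, and write $B=B(s)$. By Lemma
\ref{recognize}, $V^*\subset K$. The gradients of $f$ with respect to $s$ and
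$v$ are $-2b_vs$ and $2zv-B$.

The form $z$ is in $K$ if and only if $h(2zv-B)=4zf$ for some quadratic form $h$
on $V$. The coefficient of $z^2$ forces $h=(\cdot,\cdot)$, and the equation
becomes $P=0$.

A form $\lambda\in\Sigma^*$ is in $K$ if and only if
\[
-2\langle b_vs,\sigma(2zv-B)\rangle=4\lambda(s)\big(z(v,v)-(v,B)\big)
\]
for some linear map $\sigma\colon V\to\Sigma$. The coefficient of $z$ gives
$b_v\sigma(v)=-(v,v)\lambda$, that is, $\sigma(v)=-c_v\lambda$. The remaining
terms give $\langle\lambda,c_Bb_vs\rangle=2(v,B)\lambda(s)$, or equivalently
$\langle b_Bs,c_v\lambda\rangle=0$. Since $dP_s=4b_Bs$, we conclude that
\begin{equation}\label{w5}
\lambda\in K\iff dP_s(c_v\lambda)=0\quad\forall v\in V,\ s\in\Sigma .
\end{equation}
This proves (2).

Let $P\neq0$. Then $s\mapsto dP_s$ is dominant, as was shown in \cite{KS}; here
is the computation. Define $C\colon\Sigma^*\to V$ by
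$(C(y),v)=\langle y,c_vy\rangle$. For $y=b_Bs$, identity \eqref{sandwich} yields
\[
(C(y),v)=\langle b_Bc_vb_Bs,s\rangle=P(s)\,(B,v).
\]
Hence $c_{C(y)}y=P(s)c_Bb_Bs=P(s)^2s$. The map $s\mapsto P(s)^2s$ is dominant
and factors through $s\mapsto y$, which is therefore dominant too. By \eqref{w5}
we get $K\cap\Sigma^*=0$, and so $K=V^*$.

Now $W/R=V$. By \eqref{Ah} and \eqref{w6}, the elements of $\g_1$ project to the
vector fields $\frac12(v,w)v-\frac14(v,v)w$ on $V$, with $w\in V$. Together with
the translations, these generate the conformal algebra $\so(\dim V+2)$.
Proposition \ref{levi}(2) completes the proof.
\end{proof}

\begin{proposition}\label{hurwitz}
Let $f$ be an irreducible Clifford cubic and $n=\dim V$. If $P=0$, then $n\geq3$
and $\dim W=3n-3$. If $P\neq0$, then $\dim W\geq3n-1$. Equality in the latter
bound implies $n\in\{2,3,5,9\}$, and for each such $n$ it determines $f$ up to
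linear equivalence.
\end{proposition}
\begin{proof}
We reduce to Hurwitz's theory of compositions of quadratic forms. Choose
isotropic vectors $e_1,e_2\in V$ with $2(e_1,e_2)=1$, and an orthonormal basis
$v_1,\dots,v_{n-2}$ of their orthogonal complement $V'$. From
$c_{e_1}b_{e_2}+c_{e_2}b_{e_1}=\Id$ and $b_{e_i}c_{e_i}=0$ we get
\[
\Sigma=\Sigma_1\oplus\Sigma_2,\qquad \Sigma_i=\ker b_{e_i}=c_{e_i}\Sigma^* .
\]
Thus $b_{e_2}$ and $b_{e_1}$ restrict to nondegenerate symmetric forms $\beta_1$
on $\Sigma_1$ and $\beta_2$ on $\Sigma_2$. For $v\in V'$ both $\Sigma_i$ are
$b_v$-isotropic, because $b_vc_{e_i}=-b_{e_i}c_v$. Put
$m_v=c_{e_2}b_v\colon\Sigma_1\to\Sigma_2$. Using \eqref{sandwich}, we find for
$v\in V'$ and $s_i\in\Sigma_i$:
\begin{gather}
\beta_2(m_vs_1,s_2)=\langle b_vs_1,s_2\rangle,\qquad
\beta_2(m_vs_1)=-(v,v)\,\beta_1(s_1),\label{comp}\\
\tfrac14P(s_1+s_2)=\beta_1(s_1)\beta_2(s_2)
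+\sum_{j=1}^{n-2}\beta_2(m_{v_j}s_1,s_2)^2 .\label{quartic}
\end{gather}

If $n=2$, then $f=zt_1t_2-t_2\beta_1(s_1)-t_1\beta_2(s_2)$. Irreducibility means
that both $\Sigma_i$ are nonzero. So $P\neq0$ and $\dim W\geq5$, with equality
for a single cubic.

Let $n\geq3$. By \eqref{comp} the map $m_{v_1}$ is injective, and by symmetry
$\Sigma_1$ and $\Sigma_2$ have the same dimension $\ell$. Thus
$\dim W=1+n+2\ell$. If $\beta_1(s_1)=-1$, the $n-2$ vectors $m_{v_j}s_1$ are
orthonormal. Hence $\ell\geq n-2$, and \eqref{quartic} shows that $P=0$ if and
only if they form a basis, i.e.\ $\ell=n-2$. This proves the assertions on
$\dim W$.

The operators $J_j=m_{v_1}^{-1}m_{v_j}$, for $2\leq j\leq n-2$, are skew for
$\beta_1$ and satisfy $J_iJ_j+J_jJ_i=-2\delta_{ij}$. They make $\Sigma_1$ a
module over the Clifford algebra with $n-3$ generators, and $f$ is determined by
$\beta_1$ and the $J_j$. In fact the module alone determines $f$ up to
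equivalence. Indeed, any other nondegenerate symmetric form for which the $J_j$
are skew is $\beta_1(g\,\cdot,\cdot)$, with $g$ symmetric and commuting with the
$J_j$. A square root of $g$ which is a polynomial in $g$ identifies the two
forms.

Suppose finally that $\ell=n-1$. Then $\ell$ is even, since for $\ell\geq3$ the
operator $J_2$ is skew and invertible. The Clifford algebra with $\ell-2$
generators is then a matrix algebra of size $2^{(\ell-2)/2}$. This number must
divide $\ell$, so $\ell\in\{2,4,8\}$, and the module is unique.
\end{proof}

\section{The classification of cubics.}\label{sec:class}
The cubics \eqref{cnf} fall into three classes, according to the algebra $\s$ of
Proposition \ref{levi}.

\begin{theorem}\label{three}
Let $Y\subset\PP W$ be an irreducible cubic with nonzero Hessian whose
prolongation has dimension $p>0$. Then $Y$ belongs to exactly one row of the
following table.
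\begin{center}
\renewcommand{\arraystretch}{1.4}\small
\begin{tabular}{|c|c|c|}
\hline\hline
$\s$ & $Y$ & $\dim W$\\
\hline\hline
$\sll(p+1)$ & any cubic \eqref{cnf} not listed below & $\geq3p$\\
\hline
$\so(p+2)$, $p\geq2$ & Clifford cubic, $P\neq0$, $\dim V=p$ & $\geq3p-1$\\
\hline
$\mathrm C_3,\ \mathrm A_5,\ \mathrm D_6,\ \mathrm E_7$ &
secant variety of a Severi variety & $p$\\
\hline\hline
\end{tabular}
\end{center}
\end{theorem}

\begin{theorem}\label{sharp}
Let $Y\subset\PP W$ be an irreducible cubic with nonzero Hessian. Then $Y$ is
the secant variety of a Severi variety if and only if
\[
3\dim\g_1>\dim W+1 .
\]
Up to projective equivalence, $3\dim\g_1=\dim W+1$ holds for exactly four
cubics. They lie in $\PP^4$, $\PP^7$, $\PP^{13}$ and $\PP^{25}$, and each is a
hyperplane section of one of the four secant varieties.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{three} and \ref{sharp}]
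Let $p>0$ and let $\gamma$ be a long root of $\s$ of degree $1$. Choose root
vectors $A\in\g_1$ for $\gamma$ and $e\in W$ for $-\gamma$ such that
$H=[A,e]=2A_e$ is the coroot of $-\gamma$. Then $A(e,e)=e$. By Proposition
\ref{levi}(3), Lemma \ref{extremal} and Theorem \ref{cubic}, we have:
\begin{itemize}
\item[$(*)$] $W$ is the sum of the eigenspaces $\C e$, $S$, $U$ of $H$ for the
eigenvalues $2,1,0$, and $\chi(H)=2$. The quadratic form $\partial_ef=q(u)$ has
kernel $\C e\oplus S$ and rank $\dim U\geq3$.
\end{itemize}
By (F2) there are two cases.

\smallskip
\noindent{\it Case 1: $\s=\sll(p+1)$, graded by an end node.}
We show that $\dim W\geq3p$. This is clear for $p=1$, so let $p\geq2$. The group
$\mathrm{SL}(p)$, with Lie algebra $[\s_0,\s_0]$, fixes $f$ and preserves the
decomposition $W=J\oplus R$, where $J=\s_{-1}$ is the standard module or its
dual. The eigenvalues of $H$ on $J$ are $2,1,\dots,1$, so $J$ lies in the kernel
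of $\partial_ef$. Hence $v\mapsto\partial_vf$ is an equivariant map
$J\to\Sym^2R^*$.

Suppose $\dim R<2p$. A nontrivial irreducible module has dimension at least $p$.
So $R=R'\oplus T$, with $T$ trivial and $R'$ nontrivial and irreducible; note
that $R'\neq0$ because the map is nonzero. By Weyl's dimension formula, $R'$ is
$J$ or $J^*$, or $\Sym^2\C^2$ with $p=2$, or $\Lambda^2\C^4$ with $p=4$. In the
first two cases $\Sym^2R'^*$ is irreducible of dimension greater than $p$. In the
last two $-1\in\mathrm{SL}(p)$ acts trivially on it, but not on $J$. So $J$
occurs neither in $\Sym^2R'^*$ nor in $\Sym^2T^*$, and the map takes values in
$R'^*\otimes T^*$. By Schur's lemma it has the form
$v\mapsto\iota(v)\otimes\tau$, for a fixed $\tau\in T^*$. Then $\partial_ef$ has
rank $2$, contradicting $(*)$. Thus $\dim W=p+\dim R\geq3p$.

\smallskip
\noindent{\it Case 2: there are orthogonal long roots $\gamma_1,\gamma_2$ of
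degree $1$.}
Let $A_i,e_i,H_i$ be the corresponding elements. As $\gamma_1\pm\gamma_2$ are
not roots, the two copies of $\sll(2)$ that they span commute. Put
\[
A=A_1+A_2,\qquad e=e_1+e_2,\qquad H=H_1+H_2 ,
\]
so that $(e,H,-A)$ is an $\sll(2)$-triple. By $(*)$, and since
$H_1e_2=H_2e_1=0$, the eigenvalues of $H$ on $W$ are among $2,1,0$. Call the
eigenspaces $V$, $\Sigma$, $L$.

The form $\partial_{e_1}f$ is nondegenerate on $\ker H_1$ and has weight $2$ for
$H_2$. It therefore pairs $\C e_2$ perfectly with $L$, and $\dim L=1$. Since
$\chi(H)=4$, the cubic has the shape \eqref{cliff}.

The vectors of $V$ have weight $2$ and commute with $e$, so $(\ad A)^2$ embeds
$V$ in the $(-2)$-eigenspace of $H$ in $\g_1$. By Lemma \ref{inj}, the latter
embeds in the $(-2)$-eigenspace of $H$ in $W^*$, which is $V^*$. Comparing
dimensions gives $V^*\subset K$, and $f$ is a Clifford cubic by Lemma
\ref{recognize}.

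If $P\neq0$, Propositions \ref{cliffprol} and \ref{hurwitz} put $Y$ in the
second row. If $P=0$, then $p=\dim W$, and $Y$ is in the third row by
Proposition \ref{jordan}. The first two rows have $p<\dim W$, and they are
disjoint because $\sll(p+1)\not\simeq\so(p+2)$ for $p\geq2$. This proves Theorem
\ref{three}, and with it the first assertion of Theorem \ref{sharp}.

\smallskip
The equality $3p=\dim W+1$ can hold only in the second row. By Proposition
\ref{hurwitz} it requires $p\in\{2,3,5,9\}$, and holds for at most one cubic for
each of these values. It remains to construct the four cubics. The secant
variety of a Severi variety falls under Case 2, so it is a Clifford cubic with
$P=0$. By Proposition \ref{hurwitz}, it has $n=\dim V=3,4,6$ or $10$, and $3n-3$
variables. Replace $V$ by the orthogonal complement of a unit vector $v_0$. The
resulting hyperplane section is a Clifford cubic with quartic form
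$-\langle b_{v_0}s,s\rangle^2\neq0$. By Proposition \ref{cliffprol} it is
irreducible, has nonzero Hessian and has $p=n-1$. The number of its variables is
$3n-4=3p-1$, as required.
\end{proof}

\begin{remark}
By the proof of Proposition \ref{hurwitz}, the last two rows contain finitely
many cubics in each dimension. The first row has moduli. For $r\geq2$ and
general quadratic forms $Q_1,\dots,Q_r$ on $S=\C^r$, the cubic
\[
t\sum_{i=1}^r x_iy_i-\sum_{i=1}^r x_i\,Q_i(s)
\]
is of the form \eqref{cnf}. It depends on $r^2(r+1)/2$ parameters, whereas
$\dim\mathrm{GL}(W)=(3r+1)^2$. We have not determined which values of $p$ occur
in the first row.
\end{remark}

\begin{thebibliography}{dWVP}

\bibitem[AS]{AS} A. Altomani, A. Santi, {\it Tanaka structures modeled on
extended Poincar\'e algebras}, Indiana Univ. Math. J. {\bf 63} (2014), 91--117.

\bibitem[CSUW]{CSUW} A. M. Cohen, A. Steinbach, R. Ushirobira, D. Wales,
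{\it Lie algebras generated by extremal elements}, J. Algebra {\bf 236} (2001),
122--154.

\bibitem[dWVP]{dWVP} B. de Wit, A. Van Proeyen, {\it Special geometry, cubic
polynomials and homogeneous quaternionic spaces}, Comm. Math. Phys. {\bf 149}
(1992), 307--333.

\bibitem[FH1]{FH1} B. Fu, J.-M. Hwang, {\it Classification of non-degenerate
projective varieties with non-zero prolongation and application to target
rigidity}, Invent. Math. {\bf 189} (2012), 457--513.

\bibitem[FH2]{FH2} B. Fu, J.-M. Hwang, {\it Special birational transformations
of type $(2,1)$}, J. Algebraic Geom. {\bf 27} (2018), 55--89.

\bibitem[FJZ]{FJZ} B. Fu, Y. Jeong, F. L. Zak, {\it A characterization of secant
varieties of Severi varieties among cubic hypersurfaces}, arXiv:2002.05566.

\bibitem[GQS]{GQS} V. Guillemin, D. Quillen, S. Sternberg, {\it The
classification of the irreducible complex algebras of infinite type}, J. Analyse
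Math. {\bf 18} (1967), 107--112.

\bibitem[H]{H} J.-M. Hwang, {\it Prolongations of infinitesimal automorphisms of
cubic hypersurfaces with nonzero Hessian}, arXiv:1612.09020.

\bibitem[HM]{HM} J.-M. Hwang, N. Mok, {\it Prolongations of infinitesimal linear
automorphisms of projective varieties and rigidity of rational homogeneous
spaces of Picard number 1 under K\"ahler deformation}, Invent. Math. {\bf 160}
(2005), 591--645.

\bibitem[KMO]{KMO} W. Kaup, Y. Matsushima, T. Ochiai, {\it On the automorphisms
and equivalences of generalized Siegel domains}, Amer. J. Math. {\bf 92} (1970),
475--498.

\bibitem[KN]{KN} S. Kobayashi, T. Nagano, {\it On filtered Lie algebras and
geometric structures I}, J. Math. Mech. {\bf 13} (1964), 875--907.

\bibitem[KS]{KS} T. Kogiso, F. Sato, {\it Clifford quartic forms and local
functional equations of non-prehomogeneous type}, arXiv:1308.4535.

\bibitem[L]{L} Yu. I. Lyubich, {\it Mathematical structures in population
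genetics}, Springer, Berlin, 1992.

\bibitem[M]{M} G. D. Mostow, {\it Fully reducible subgroups of algebraic
groups}, Amer. J. Math. {\bf 78} (1956), 200--221.

\bibitem[RRS]{RRS} R. Richardson, G. R\"ohrle, R. Steinberg, {\it Parabolic
subgroups with Abelian unipotent radical}, Invent. Math. {\bf 110} (1992),
649--671.

\bibitem[Z]{Z} F. L. Zak, {\it Tangents and secants of algebraic varieties},
Transl. Math. Monogr. {\bf 127}, Amer. Math. Soc., Providence, 1993.

\end{thebibliography}
\end{document}
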